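# Exact momentum dependence and sum rules for the decay widths of the Fermi polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay widths of the attractive Fermi polaron and the molecule in three dimensions without truncating the diagrammatic expansion. Analytic continuation in the momentum shows that dispersion and width form a Kramers–Kronig pair at every order in the coupling, so that the effective mass and the binding energy are moments of the width. At arbitrary coupling we prove the corresponding upper bounds on the attenuation of the propagator. At small momentum, an all-orders power counting gives the $p^4$ law together with its leading correction, a $p^6\ln p$ term whose coefficient is fixed by ground-state properties. Near the polaron-to-molecule transition, symmetry fixes the exponent $9/2$ of the conversion width for both states at rest. At finite momentum the threshold exponent is instead $7/2$, with a coefficient determined by the reverse process at rest.

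## I. Introduction

An impurity in an ideal Fermi gas is one of the simplest systems in which a quasiparticle can be followed from weak to strong coupling. It is realized with ultracold atoms [1] and with excitons in doped semiconductors [2]. As the attraction grows, its ground state changes from a polaron to a dressed molecule. The energies and effective masses of these states are known accurately [3–6], and the dispersion and linewidth of the moving polaron have recently been measured over a wide range of momenta [7].

The theory of the widths is less complete. The complex energy is known in closed form through second order in the scattering length [8,9]. At strong coupling, Fermi liquid theory gives the leading $p^4$ law in terms of a thermodynamic scattering amplitude [10]. Near the transition, Bruun and Massignan found from low-order diagrams that the excited state at rest has a width proportional to $\Delta E^{9/2}$, where $\Delta E$ is the gap [11]. Sadeghzadeh *et al.* extended this law to finite momentum by adding the kinetic energy to the gap [12].

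Von Milczewski and Schmidt [13] computed momentum-dependent widths with a functional renormalization group (fRG) continued exactly to complex frequency. They found numerically that the $p^4$ law holds for both states at strong coupling. Their truncation omits crossed diagrams, and two questions about the molecule remained. Its width followed $p^2$ at the smallest momenta. Its gap dependence was best fitted by the exponent $4$, which agrees neither with $9/2$ nor with the value $7/2$ that they derived without crossed diagrams.

Here we obtain four results that involve no truncation.

1. A dispersion relation in the momentum, with two sum rules, Eqs. (5) and (6). These hold order by order in the coupling.
2. Upper bounds on the attenuation, Eqs. (10), (13) and (15). These are proved nonperturbatively for any coupling and mass ratio.
3. The momentum dependence of the conversion widths, Eq. (21). It settles the exponent left open in Ref. [13] and corrects the finite-momentum law of Ref. [12].
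4. The leading correction to the $p^4$ law at any coupling, Eq. (25).

The last two follow from power counting to all orders, under the Fermi liquid assumption stated in Sec. IV. They contain the laws of Refs. [10,11] as limits.

The first two adapt ideas from other fields: the causality relations of Toll [14], the Thouless formula [15], identities for effective masses in periodic potentials [16], and Rozanov's bound on absorbers [17]. Complex momenta have also been used to constrain relativistic transport [18]. We know of no earlier version of these results for an interacting impurity.

Section II defines the model. Section III derives the dispersion relation and the bounds. Section IV sets up the low-energy theory, Sec. V gives the resulting widths, and Sec. VI concludes.

## II. Model

An impurity of mass $M$ moves in a zero-temperature ideal gas of spinless fermions of mass $m$ and density $n$. We set $\hbar=1$ and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$, $\xi_k=k^2/2m-\epsilon_F$ and $\nu=mk_F/2\pi^2$. In the frame of the impurity [19], the Hamiltonian at total momentum $\mathbf p$ is

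$$H_{\mathbf p}=\frac{(\mathbf p-\mathbf P_B)^2}{2M}+H_B+V,\qquad V=g\psi^\dagger\psi,\qquad \psi=\int_{|\mathbf k|<\Lambda}c_{\mathbf k}. \tag{1}$$

Here $\mathbf P_B$ is the bath momentum, and $H_B\ge0$ assigns the energy $|\xi_k|$ to every particle or hole above the Fermi sea $|\mathrm{FS}\rangle$. The cutoff $\Lambda$ is finite but arbitrary, so $V$ is bounded. The scattering length is given by $1/g=m_r/2\pi a-m_r\Lambda/\pi^2$, with $m_r$ the reduced mass.

The impurity ($\sigma=\phi$) and molecule ($\sigma=t$) propagators are

$$G_\sigma(z,\mathbf p)=\langle\sigma|(H_{\mathbf p}-z)^{-1}|\sigma\rangle,\qquad |\phi\rangle=|\mathrm{FS}\rangle,\qquad |t\rangle\propto\psi^\dagger|\mathrm{FS}\rangle, \tag{2}$$

with both states normalized. Their quasiparticle poles lie at $\mathcal E_\sigma(p)=E_\sigma(p)-i\Gamma_\sigma(p)$, so populations decay at the rate $2\Gamma_\sigma$. We write $E_\sigma=E_\sigma(0)$, denote the effective masses by $m_\sigma^*$, and call the bottom of the full spectrum $E_0$. All energies are grand canonical, and the transition occurs at $E_\phi=E_t$.

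## III. Exact continuation to complex momentum

### A. Analytical structure of the energy denominators

Let $\mathbf p=p\hat{\mathbf z}$ and expand $e(p)=\mathcal E_\phi(p)-p^2/2M-gn$ in powers of $V'=V-gn$. As an infrared regulator we remove from $V'$ the bath states with $|\xi_k|<\omega_0$, as is done in the fRG [13]. An intermediate state with bath energy $\Omega\ge2\omega_0$ and bath momentum $\mathbf Q$ has the denominator

$$D=D_0-\frac{pQ_z}{M},\qquad D_0=\Omega+\frac{Q^2}{2M}. \tag{3}$$

Because there is only one impurity, every denominator has this form, and $p$ appears nowhere else. For $p=|p|e^{i\theta}$ with $0<\theta<\pi$ we have $\operatorname{Im}(e^{-i\theta}D)=-D_0\sin\theta$. Hence

$$|D|\ge D_0\sin\theta. \tag{4}$$

Let $R(p)$ be the operator that multiplies excited states by $1/D$ and annihilates $|\mathrm{FS}\rangle$. It has three properties.

- It is analytic for $\operatorname{Im}p>0$, with norm at most $1/(2\omega_0\sin\theta)$.
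- It is analytic for $|p|<2\sqrt{M\omega_0}$, since $D_0\ge2Q\sqrt{\omega_0/M}$.
- It tends strongly to zero as $|p|\to\infty$ with $\sin\theta$ bounded away from zero, since $Q_z\ne0$ almost everywhere.

Each order of the Rayleigh–Schrödinger series for $e(p)$ is a finite sum of products of terms $\langle\mathrm{FS}|V'R^{j_1}V'\cdots R^{j_r}V'|\mathrm{FS}\rangle$ with $r,j_i\ge1$. It is therefore analytic in the same domain and vanishes at infinity. It is also even in $p$ and real for small real $p$. Thus it is a real-analytic function of $p^2$ in the plane cut along the positive axis.

For $p>0$ a denominator can vanish only if $Q_z>0$. The limit $p+i0$ therefore gives $D-i0$, which is the retarded prescription, and $\operatorname{Im}e(p+i0)=-\Gamma_\phi(p)$. Cauchy's formula for $[e(p)-e(0)]/p^2$ in the variable $p^2$ now gives

$$\mathcal E_\phi(p)=E_\phi+\frac{p^2}{2M}-\frac{2p^2}{\pi}\int_0^\infty\frac{\Gamma_\phi(q)\,dq}{q\,(q^2-p^2-i0)}. \tag{5}$$

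At threshold singularities the integral means the limit of the contour integral as the contour closes on the cut. The limits $p\to0$ and $p\to i\infty$ yield

$$\frac1M-\frac1{m_\phi^*}=\frac4\pi\int_0^\infty\frac{\Gamma_\phi(p)}{p^3}\,dp,\qquad gn-E_\phi=\frac2\pi\int_0^\infty\frac{\Gamma_\phi(p)}{p}\,dp, \tag{6}$$

where the second integral carries the convergence factor inherited from Eq. (5). These identities include all crossed diagrams. They hold for every $\omega_0$, and the power counting of Sec. IV shows no infrared divergence as $\omega_0\to0$.

As a check, take $M=m$ and $x=p/k_F$. The second-order width is [8,9]

$$\frac{\Gamma_\phi}{\epsilon_F}=\frac{2(k_Fa)^2}{15\pi}\times\begin{cases}2x^4,&x<1,\\ 5x-3/x,&x>1.\end{cases} \tag{7}$$

The last factor, divided by $x^3$, integrates to $1+4=5$. The first sum rule then gives $1-m/m_\phi^*=4(k_Fa)^2/3\pi^2$, the value obtained from the real part of the energy in Refs. [8,9].

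### B. Bounds at arbitrary coupling

Summing the series may produce singularities at complex $p$, so Eq. (6) need not survive as an equality. To obtain nonperturbative statements we consider propagation over a distance $L$ at fixed energy. For $\operatorname{Re}w>0$ define

$$F_L(w)=\int_{-\infty}^\infty\frac{dp}{2\pi}\,e^{ipL}\,G_\sigma(E_0-w^2,p\hat{\mathbf z}). \tag{8}$$

The real energy $E_0+E$ corresponds to the boundary point $w=-i\sqrt E$. The attenuation per unit length is

$$\gamma_L(E)=\frac1L\ln^+\left|\frac{F_0(-i\sqrt E)}{F_L(-i\sqrt E)}\right|,\qquad \gamma(E)=\liminf_{L\to\infty}\gamma_L(E), \tag{9}$$

where $\ln^+=\max(\ln,0)$ and $L$ runs through any fixed sequence. If the quasiparticle pole dominates at large distance, $\gamma$ is the imaginary part of the momentum that solves $\mathcal E_\sigma(p)=E_0+E$. For weak damping this is $\Gamma_\sigma$ divided by the group velocity.

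For all $L>0$ and $\kappa>0$, we claim that

$$\frac1\pi\int_0^\infty\frac{\gamma_L(E)\,dE}{\sqrt E\,(E+\kappa^2)}\le\frac1{\kappa L}\ln\frac{2F_0(\kappa)}{|F_L(\kappa)|}-\sqrt{2M}. \tag{10}$$

The proof has three steps.

*Decay at large $\kappa$.* The Feynman–Kac formula for the impurity coordinate gives

$$F_L(\kappa)=\int_0^\infty d\tau\,\sqrt{\frac{M}{2\pi\tau}}\;e^{-\kappa^2\tau-ML^2/2\tau}\,\chi(L,\tau). \tag{11}$$

Here $\chi$ is $e^{E_0\tau}$ times a matrix element of the imaginary-time bath evolution, averaged over Brownian paths with displacement $L$ along $z$. Translations are unitary and $H_B\ge0$, so $|\chi|\le e^{c\tau}$ with $c=\|V\|+|E_0|$. For $\kappa^2>c$ this implies

$$|F_L(\kappa)|\le\sqrt{\frac{M}{2(\kappa^2-c)}}\;e^{-L\sqrt{2M(\kappa^2-c)}}. \tag{12}$$

Since $G_\sigma>0$ for real $w$, the case $L=0$ also shows that Eq. (8) converges absolutely.

*A bounded analytic function.* The propagator is even in $p$, and $1\pm\cos pL\ge0$. The spectral theorem therefore gives $F_0\pm F_L=\int_0^\infty d\mu_\pm(E)/(E+w^2)$ with nonzero positive measures $\mu_\pm$. The function $w/(E+w^2)=1/(w+E/w)$ has positive real part. Hence $u_\pm=\sqrt{w(F_0\pm F_L)}$ are analytic and satisfy $|\arg u_\pm|<\pi/4$. It follows that

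$$s=\frac{u_+-u_-}{u_++u_-}\qquad\text{obeys}\qquad |s|<1,\qquad \frac{F_L}{F_0}=\frac{2s}{1+s^2}.$$

In particular, $|s|\le\min(1,|F_L/F_0|)$ everywhere. For real $w$ the function $s$ is real, so there $|s|\ge|F_L|/2F_0$.

*Jensen's inequality.* Take $0<A<\sqrt{2M}L$. Since $\kappa^2F_0(\kappa)$ is increasing, Eq. (12) shows that $s(w)e^{Aw}$ is bounded on the positive real axis. It is bounded by one on the imaginary axis and is of exponential type. The Phragmén–Lindelöf principle [20], applied to each quadrant and then to the half plane, bounds it by one throughout.

Letting $A\to\sqrt{2M}L$, we find that $B(w)=s(w)e^{\sqrt{2M}Lw}$ is bounded by one. Every bounded analytic function in the right half plane satisfies [20]

$$\ln|B(\kappa)|\le\frac1\pi\int_{-\infty}^\infty\frac{\kappa\,\ln|B(iy)|}{\kappa^2+y^2}\,dy.$$

Inserting $\ln|B(iy)|\le-L\gamma_L(y^2)$ and $|s(\kappa)|\ge|F_L|/2F_0$ proves Eq. (10).

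Two limits of Eq. (10) are evaluated in Appendix A. For $\sigma=\phi$, with no further assumption,

$$\frac1\pi\int_0^\infty\frac{\gamma(E)}{\sqrt E}\,dE\le\sqrt{\frac M2}\,(gn-E_0). \tag{13}$$

For the second limit, suppose that $\sigma$ is the ground-state quasiparticle. By this we mean that $Z_\sigma>0$, $0<m_\sigma^*<\infty$, and

$$G_\sigma(E_0-\kappa^2,\mathbf p)=\frac{Z_\sigma+o(1)}{p^2/2m_\sigma^*+\kappa^2}\quad\text{as }(p,\kappa)\to0, \tag{14}$$

while $\kappa\int_{|p|>\delta}G_\sigma\,dp\to0$ as $\kappa\to0$ for every $\delta>0$. Then

$$\frac1\pi\int_0^\infty\frac{\gamma(E)}{E^{3/2}}\,dE\le\sqrt{2m_\sigma^*}-\sqrt{2M}. \tag{15}$$

At order $g^2$ the pole gives $\gamma=M\Gamma_\phi/p$ and $E=p^2/2M$. By Eq. (6), this turns both bounds into equalities.

A width proportional to $p^2$ would give $\gamma\propto\sqrt E$, for which the integral in Eq. (15) diverges. Such a width is therefore impossible for a quasiparticle of finite mass whose pole governs the propagator. This supports the suggestion in Ref. [13] that the quadratic tail seen there is numerical.

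## IV. Solution of the low-energy theory

We now work in renormalized perturbation theory about the dressed quasiparticles, as in Fermi liquid theory [21]. We assume that the states considered have nonzero weight, have finite positive mass at $p=0$, and are the lowest impurity states. We also assume that eliminating the high-energy states leaves vertices that are smooth in the momenta. These vertices may have any magnitude. The bath is not renormalized by a single impurity.

### A. Power counting

Let the quasiparticle momentum be of order $\lambda\ll k_F$. Equation (4) holds with $M$ replaced by $m_\sigma^*$, so $D_0$ measures the scale of an intermediate state.

Subdiagrams with $D_0\gg\lambda^2$ can be expanded in their external momenta. They renormalize the vertices and produce logarithms. States with $D_0\ll\lambda^2$ are suppressed: the one-pair phase space below $D_0$ is of order $D_0^3$, and self-energy insertions subtracted on shell vanish together with the denominators they add. The nonanalytic terms thus come from $Q\sim\lambda$ and $|\xi|\sim\lambda^2$.

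Consider a self-energy diagram whose normal-ordered vertices have $n_v\ge2$ bath legs. A one-leg vertex would transfer the momentum $k_F$ and does not occur. Each of the $\frac12\sum_vn_v$ bath lines gives $\int d\xi\sim\lambda^2$. There is one denominator fewer than there are vertices. Up to logarithms, the diagram is of order

$$\lambda^{2+\sum_v(n_v-2)}\,\mathcal A, \tag{16}$$

where $\mathcal A$ is the measure of Fermi-surface directions for which every vertex transfers a momentum $O(\lambda)$.

Apart from the overall $\lambda^2$, Eq. (16) factorizes over connected clusters of bath lines.

- A closed loop through $j$ two-leg vertices requires $j$ nearly parallel directions. It contributes $\lambda^{2(j-1)}$.
- Any other cluster has $\sum_v(n_v-2)\ge2$ and contains a vertex with at least three legs. The sum of three or more random unit vectors has a bounded density, so $\mathcal A=O(\lambda^3)$. Such a cluster contributes $O(\lambda^5)$.

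Through order $\lambda^6$, only three classes of diagrams remain. One two-vertex loop is of order $\lambda^4$. One three-vertex loop and a pair of two-vertex loops are each of order $\lambda^6$.

The three-vertex loop cancels at this order. Replace each particle $(\hat{\mathbf k},\xi)$ by a hole $(-\hat{\mathbf k},-\xi)$, and conversely. This reverses the loop and preserves the denominators to leading order, but it changes the sign of each of the three propagators.

### B. The two-leg vertex

For the scattering $(\mathbf p,\mathbf k)\to(\mathbf p',\mathbf k')$, let $\hat{\mathbf n}$ be the direction of $\mathbf k+\mathbf k'$. Since $\hat{\mathbf n}\cdot(\mathbf p-\mathbf p')=O(\lambda^2)$, rotational invariance gives

$$f=f_0+f_1\,\hat{\mathbf n}\cdot(\mathbf p+\mathbf p')+O(\lambda^2). \tag{17}$$

For a pair of momentum $\mathbf q$ and energy $\Omega$, the vector $\hat{\mathbf n}$ is distributed uniformly on the circle $\hat{\mathbf n}\cdot\mathbf q\simeq\Omega/v_F$. Its average is $O(\lambda)$, so the interference of $f_0$ and $f_1$ produces no term of order $\lambda^5$.

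The constant $f_0$ is fixed as in Ref. [10]. Raising $\epsilon_F$ by $\delta$ adds the density $\nu\delta$ and shifts the energy by $f_0\nu\delta$. The additional atom in the molecule contributes a further $-\delta$. Thus $\nu f_0=-N_\sigma$, where at fixed $a$

$$N_\phi=-\frac{\partial E_\phi}{\partial\epsilon_F},\qquad N_t=-\frac{\partial E_t}{\partial\epsilon_F}-1. \tag{18}$$

This is the number of atoms in the dressing cloud, not counting the atom bound in the molecule.

### C. The conversion vertex

When $|E_\phi-E_t|\lesssim\lambda^2$, both states belong to the low-energy theory. They differ by one bath atom, so the lowest vertex connecting them has three legs. It has the form $\frac12\mathcal M\,\phi^\dagger_{\mathbf p_\phi}c^\dagger_{\mathbf k_1}c^\dagger_{\mathbf k_2}c_{\mathbf k_3}t_{\mathbf p_t}+\text{h.c.}$, with $\mathbf k_3=\mathbf k_1+\mathbf k_2+\mathbf p_\phi-\mathbf p_t$.

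All three bath momenta have length $k_F+O(\lambda^2)$. This fixes the angle between $\mathbf k_1$ and $\mathbf k_2$ in terms of the other variables, at $120^\circ+O(\lambda)$. Reflection in their plane excludes terms linear in the normal components of $\mathbf p_\phi$ and $\mathbf p_t$. To first order in $\lambda$, the amplitude is therefore a constant plus a linear combination of the four products $\mathbf p_\sigma\cdot\hat{\mathbf k}_{1,2}$.

Fermi statistics makes $\mathcal M$ odd under $\mathbf k_1\leftrightarrow\mathbf k_2$. This removes the constant and leaves

$$\mathcal M=(\hat{\mathbf k}_1-\hat{\mathbf k}_2)\cdot(b_\phi\mathbf p_\phi+b_t\mathbf p_t)+O(\lambda^2), \tag{19}$$

with two constants $b_\phi$ and $b_t$. The cancellation found for particular diagrams in Ref. [11] is thus a property of the full vertex.

## V. Results

### A. Lifetimes near the polaron-to-molecule transition

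Let the state $\sigma$ with momentum $p$ convert into the other state $\bar\sigma$. The available energy is $W=E_\sigma-E_{\bar\sigma}+p^2/2m_\sigma^*$. We take $W$ positive, of order $\lambda^2$, and large compared with the $p^4$ widths.

By Eqs. (16) and (19), two conversion vertices give a width of order $\lambda^9$. Further two-leg vertices, or a pair of five-leg vertices, give at most $\lambda^{11}$ up to logarithms. The golden rule with the vertex (19) is therefore asymptotically exact.

The sum of three random vectors of length $k_F$ has the density $1/8\pi k_F^3$ near the origin. The three $\xi$ integrals, with energy conservation, give $\frac12(W-p'^2/2m_{\bar\sigma}^*)^2$, where $\mathbf p'$ is the final momentum. Since $|\hat{\mathbf k}_1-\hat{\mathbf k}_2|^2=3$, the orientational average of $|\mathcal M|^2$ is $|b_\sigma\mathbf p+b_{\bar\sigma}\mathbf p'|^2$. Including a factor $\frac12$ for the identical fermions,

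$$\Gamma_{\sigma\to\bar\sigma}=\frac{\nu^3}{32k_F^3}\int_{p'^2<2m_{\bar\sigma}^*W}d^3p'\left(W-\frac{p'^2}{2m_{\bar\sigma}^*}\right)^2\left(|b_\sigma|^2p^2+|b_{\bar\sigma}|^2p'^2\right). \tag{20}$$

Using $\int_0^1x^2(1-x^2)^2dx=8/105$ and $\int_0^1x^4(1-x^2)^2dx=8/315$, we obtain

$$\boxed{\;\Gamma_{\sigma\to\bar\sigma}(p)=C_\sigma W^{9/2}+3\left(\frac{m_{\bar\sigma}^*}{m_\sigma^*}\right)^{3/2}C_{\bar\sigma}\,\frac{p^2}{2m_\sigma^*}\,W^{7/2}\;} \tag{21}$$

with

$$C_\sigma=\frac{\pi\nu^3}{315k_F^3}\,(2m_{\bar\sigma}^*)^{5/2}\,|b_{\bar\sigma}|^2. \tag{22}$$

At $p=0$ both states decay as $\Delta E^{9/2}$. Omitting crossed diagrams removes the interference between the two orderings of $\mathbf k_1$ and $\mathbf k_2$. The constant part of the amplitude then survives and gives the exponent $7/2$ derived in Ref. [13]. Neither this exponent nor the fitted value $4$ can be the asymptotic law at rest in the full model.

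At finite $p$, the second term of Eq. (21) dominates near threshold. This term is absent from Ref. [12]. Its coefficient contains no new parameter: the motion-induced decay of the polaron is fixed by the decay of the molecule at rest, and conversely. The two directions therefore cannot both follow a pure $W^{9/2}$ law with nonzero coefficients.

No further symmetry forces $b_\phi$ or $b_t$ to vanish. To see this, consider a narrow resonance, where the transition persists [22] and the atom–molecule coupling $h$ is small. The leading process is $t\to\phi\to t\to\phi$. Up to an overall sign and terms of order $\lambda^2$,

$$\mathcal M=\frac{4h^3M(M+m)}{(\mathbf p_t-\mathbf k_1)^2(\mathbf p_\phi+\mathbf k_2)^2}-(\mathbf k_1\leftrightarrow\mathbf k_2). \tag{23}$$

Expanding reproduces Eq. (19) with $b_\phi=b_t=8h^3M(M+m)/k_F^5$.

### B. Momentum-dependent energies and decay widths

We now turn to the ground-state branch, whether polaron or molecule. Define $\ell=\ln(-p^2/k_F^2)$, which is real for imaginary $p$.

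By Sec. IV, the nonanalytic terms through order $p^6$ come from one or two two-vertex loops. A single loop has only one intermediate state and gives at most one power of $\ell$. This remains true when $f_1$, the $O(\lambda^2)$ part of Eq. (17), or a quartic term in the dispersion is included. The coefficient of $p^6\ell^2$ therefore comes from two loops and depends only on $f_0$ and $m_\sigma^*$. Appendix B gives

$$\mathcal E_\sigma(p)=E_\sigma+\frac{p^2}{2m_\sigma^*}+\frac{p^4}{m_\sigma^*k_F^2}\left(\frac{N_\sigma^2}{30}\ell+c_1\right)+\frac{p^6}{m_\sigma^*k_F^4}\left(\frac{N_\sigma^4}{378}\ell^2+c_2\ell+c_3\right)+o(p^6). \tag{24}$$

The constants $c_i$ are real and nonuniversal. On the real axis $\ell=-2\ln(k_F/p)-i\pi$, so

$$\boxed{\;\Gamma_\sigma(p)=\frac{\pi N_\sigma^2\,p^4}{30\,m_\sigma^*k_F^2}\left[1-\frac{20}{63}N_\sigma^2\,\frac{p^2}{k_F^2}\ln\frac{k_F}{p}\right]+O(p^6).\;} \tag{25}$$

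The prefactor is the one implied by the amplitude of Ref. [10], and it reduces to Eq. (7) for $N_\phi=-2k_Fa/\pi$. There is no $p^5$ term. The logarithmic correction always lowers the width. It first appears at fourth order in the coupling, beyond the calculations of Refs. [8,9], and its relative size depends on the interaction and the mass ratio only through $N_\sigma$.

At unitarity $N_\phi=-E_\phi/\epsilon_F$. For equal masses, the published values $E_\phi=-0.61565(4)\,\epsilon_F$ [6] and $m_\phi^*\approx1.2\,m$ [4] give

$$\frac{\Gamma_\phi}{\epsilon_F}\approx0.066\,x^4\left[1-0.12\,x^2\ln\frac1x+O(x^2)\right],\qquad x=\frac p{k_F}. \tag{26}$$

At moderate $x$ the nonuniversal term may be as large as the logarithmic one.

## VI. Conclusion

The momentum dependence of the width is strongly constrained by ground-state properties. At small momentum, the effective mass and the atom number of the dressing cloud fix it through order $p^6\ln p$. Over all momenta, two of its moments equal the mass and energy shifts at every order in the coupling. Near the transition, two zero-momentum coefficients and the effective masses determine both conversion widths.

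The right side of Eq. (10) involves only imaginary-time data. Monte Carlo calculations can therefore bound real-frequency damping without analytic continuation. Equation (5) can be tested at weak coupling by measuring dispersion and linewidth together, as in Ref. [7]. The $W^{7/2}$ term governs the onset of molecule formation in the experiment proposed in Ref. [12].

We have not shown that the sum rules remain equalities beyond perturbation theory. The bounds concern the full propagator, which can decay more slowly than its pole contribution when a continuum dominates at large distance. Whether Eq. (5) holds exactly up to unitarity remains open.

## Appendix A: Limits of the attenuation bound

**Effective mass.** Insert Eq. (14) into Eq. (8). The error term and the region $|p|>\delta$ contribute $o(1/\kappa)$, uniformly in $L$. Hence

$$\kappa F_L(\kappa)=Z_\sigma\sqrt{m_\sigma^*/2}\;e^{-\sqrt{2m_\sigma^*}\,\kappa L}+o(1)\qquad(\kappa\to0). \tag{A1}$$

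Set $\kappa=y/L$ and let $L\to\infty$ at fixed $y$. The right side of Eq. (10) tends to $\sqrt{2m_\sigma^*}-\sqrt{2M}+(\ln2)/y$. The integrand on the left is nonnegative, so Fatou's lemma applies. Letting $y\to\infty$ gives Eq. (15).

**Binding energy.** For $\sigma=\phi$ we first show that

$$\chi(L,\tau)\to e^{-(gn-E_0)\tau}\qquad(L\to\infty), \tag{A2}$$

locally uniformly in $\tau>0$. Factor out the right side and expand the bath evolution in $V'$. The term of order $j$ is bounded by $(\|V'\|\tau)^j/j!$.

By Wick's theorem, each term with $j\ge1$ is built from bath propagators between distinct vertices on the path. These propagators are Fourier transforms of bounded functions supported in $|\mathbf k|<\Lambda$, so they vanish at large separation. The path at time $\tau'$ is $\hat{\mathbf z}L\tau'/\tau$ plus a fluctuation independent of $L$. All separations therefore diverge, and dominated convergence gives Eq. (A2).

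Now fix $\tau_*$ and set $\kappa=L\sqrt{M/2}/\tau_*$. Divide Eq. (11) by its value for $\chi=1$, which is $\sqrt{M/2}\,\kappa^{-1}e^{-\sqrt{2M}\kappa L}$. The result is an average of $\chi$ over a probability distribution of $\tau$. For every real $\eta$ and large $L$, this distribution satisfies

$$\langle e^{\eta\tau}\rangle=\frac{\kappa}{\sqrt{\kappa^2-\eta}}\;e^{\sqrt{2M}L\left(\kappa-\sqrt{\kappa^2-\eta}\right)}\to e^{\eta\tau_*}. \tag{A3}$$

It thus concentrates at $\tau_*$ with bounded exponential moments. Since $|\chi|\le e^{c\tau}$, the average tends to $e^{-(gn-E_0)\tau_*}$.

Equation (12) also gives $F_0(\kappa)\le[1+o(1)]\sqrt{M/2}/\kappa$. After multiplication by $\kappa^2$, the right side of Eq. (10) is therefore at most

$$\sqrt{M/2}\,\left[gn-E_0+(\ln2)/\tau_*\right]+o(1).$$

Fatou's lemma followed by $\tau_*\to\infty$ gives Eq. (13).

## Appendix B: Logarithms from one and two particle–hole pairs

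We set $m_\sigma^*=1$; the mass is restored as an overall factor $1/m_\sigma^*$. We take $p$ imaginary and use the linked-cluster expansion in imaginary time, as is customary for a particle in a fermionic bath [23].

A two-vertex loop has the spectral density $S(q,\Omega)=\nu\Omega/2v_Fq$. This form fails near the edge $\Omega\approx v_Fq$, but there the denominator can be expanded in $p$ and gives only analytic terms. A pair that exists for a time $\tau$ has the weight

$$f_0^2\int_0^\infty d\Omega\,S\,e^{-\Omega\tau}=\frac{2\pi^2\alpha}{q\tau^2},\qquad \alpha=\frac{N_\sigma^2}{2k_F^2}. \tag{B1}$$

Recoil adds the factor $e^{\tau X}$, with $X=\mathbf p\cdot\mathbf q-q^2/2$. We use a short-time cutoff $\tau_0\sim k_F^{-2}$ and define

$$\Phi(\mathbf y,\tau)=\int_{\mathbf q}\frac{2\pi^2}{q}\,e^{\mathbf q\cdot\mathbf y-q^2\tau/2}=\sum_{j\ge0}\frac{(\mathbf y\cdot\mathbf y)^{j}}{(2j+1)!!\,\tau^{j+1}}, \tag{B2}$$

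$$\varphi(\tau)=\Phi(\mathbf p\tau,\tau)=\frac1\tau+\frac{p^2}3+\frac{p^4\tau}{15}+\frac{p^6\tau^2}{105}+\dots \tag{B3}$$

For $\tau\gg1/|p|^2$, the function $\varphi$ decays as $\tau^{-2}$.

### 1. One pair

The energy shift is $-\alpha\int_{\tau_0}^\infty d\tau\,\varphi(\tau)/\tau^2$. The first two terms of Eq. (B3) renormalize the energy and the mass. The third, integrated up to $1/|p|^2$, gives $\alpha p^4\ell/15$. This is the $p^4\ell$ term of Eq. (24).

### 2. Two pairs

Let the pairs have momenta $\mathbf q_1,\mathbf q$ and durations $\tau_1<\tau_2$. If they overlap for a time $u$, the recoil gives an additional factor $e^{-u\,\mathbf q_1\cdot\mathbf q}$. The connected part is obtained by subtracting one from this factor.

As the shorter interval slides across the longer one, $u=\tau_1$ over a range $\tau_2-\tau_1$. At each end, $u$ runs from $0$ to $\tau_1$. Integrating over $\mathbf q_1$ and writing $\mathbf p'=\mathbf p-\mathbf q$, we find

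$$\mathcal E^{(2)}=-\alpha^2\int_{\tau_0}^\infty\frac{d\tau_2}{\tau_2^2}\int_{\mathbf q}\frac{2\pi^2}{q}\,e^{\tau_2X}\int_{\tau_0}^{\tau_2}\frac{d\tau_1}{\tau_1^2}\,J, \tag{B4}$$

$$J=(\tau_2-\tau_1)\left[\Phi(\mathbf p'\tau_1,\tau_1)-\varphi(\tau_1)\right]+2\int_0^{\tau_1}du\left[\Phi(\mathbf p\tau_1-u\mathbf q,\tau_1)-\varphi(\tau_1)\right]. \tag{B5}$$

The double logarithm comes from $\tau_0\ll\tau_1\ll\tau_2\ll1/|p|^2$. By Eq. (B2), the last term of Eq. (B5) equals $\frac23\tau_1(q^2/3-\mathbf p\cdot\mathbf q)+O(\tau_1^2)$. Therefore

$$J=\frac{\tau_2}{3}(p'^2-p^2)+\tau_1\left[\frac{\tau_2}{15}(p'^4-p^4)-\frac{q^2}{9}\right]+O(\tau_1^2). \tag{B6}$$

The $1/\tau_0$ divergence of the first term is cancelled by the mass counterterm. Only the square bracket produces $\ln(\tau_2/\tau_0)$. A second logarithm arises from the part of its $\mathbf q$ integral that is linear in $\tau_2$, and this part has two contributions.

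- We have $p'^4-p^4=4X^2-4p^2X$, and each factor $X$ acts as a derivative on $\varphi(\tau_2)$. The first term of the bracket thus becomes $\frac4{15}\tau_2(\varphi''-p^2\varphi')$. Its linear part is $\frac4{15}\left(\frac2{105}-\frac1{15}\right)p^6\tau_2=-\frac4{315}p^6\tau_2$.
- The factor $q^2$ acts as $-2\partial_\tau$ on $\Phi$ at fixed $\mathbf y$. The $j=3$ term of Eq. (B2) then gives $\frac8{105}p^6\tau_2$. The second term of the bracket therefore contributes $-\frac8{945}p^6\tau_2$.

The sum is $-\frac4{189}p^6\tau_2$. Since $\int_{\tau_0}^{1/|p|^2}(d\tau_2/\tau_2)\ln(\tau_2/\tau_0)=\frac12\ell^2+O(\ell)$,

$$\mathcal E^{(2)}=\frac{2}{189}\,\alpha^2p^6\ell^2+O(p^6\ell)+\text{analytic terms}. \tag{B7}$$

With Eq. (B1), this is the $p^6\ell^2$ term of Eq. (24).

### 3. Check at real momentum

Let $\beta=\alpha\ln(k_F^2/p^2)$. The bracket in Eq. (B6) describes a dispersion $\epsilon_p=p^2/2-\beta p^4/15$ and a squared form factor $1-\beta q^2/9$. The golden rule with these ingredients reads

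$$\Gamma_\sigma=\pi f_0^2\int_{|\mathbf p'|<p}\left(1-\frac{\beta q^2}{9}\right)S(q,\epsilon_p-\epsilon_{p'}). \tag{B8}$$

The angular averages are $\langle1/q\rangle=1/p$ and $\langle q\rangle=p+p'^2/3p$. The leading term is $\pi\alpha p^4/15$. The dispersion and the form factor give the relative corrections $-\frac4{21}\beta p^2$ and $-\frac8{63}\beta p^2$. Their sum is $-\frac{20}{63}\beta p^2$, in agreement with Eq. (25).

## References

[1] A. Schirotzek, C.-H. Wu, A. Sommer, and M. W. Zwierlein, Phys. Rev. Lett. **102**, 230402 (2009).

[2] M. Sidler *et al.*, Nat. Phys. **13**, 255 (2017).

[3] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[4] R. Combescot and S. Giraud, Phys. Rev. Lett. **101**, 050404 (2008).

[5] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **77**, 125101 (2008).

[6] K. Van Houcke, F. Werner, and R. Rossi, Phys. Rev. B **101**, 045134 (2020).

[7] J. Hennebichler *et al.*, The moving Fermi polaron, arXiv:2606.21567 (2026).

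[8] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).

[9] C. Trefzger and Y. Castin, EPL **104**, 50005 (2013); Phys. Rev. A **90**, 033619 (2014).

[10] G. M. Bruun, A. Recati, C. J. Pethick, H. Smith, and S. Stringari, Phys. Rev. Lett. **100**, 240406 (2008).

[11] G. M. Bruun and P. Massignan, Phys. Rev. Lett. **105**, 020403 (2010).

[12] K. Sadeghzadeh, G. M. Bruun, C. Lobo, P. Massignan, and A. Recati, New J. Phys. **13**, 055011 (2011).

[13] J. von Milczewski and R. Schmidt, Momentum-dependent quasiparticle properties of the Fermi polaron from the functional renormalization group, arXiv:2312.05318 (2023).

[14] J. S. Toll, Phys. Rev. **104**, 1760 (1956).

[15] D. J. Thouless, J. Phys. C **5**, 77 (1972).

[16] P. Kargaev and E. Korotyaev, Commun. Math. Phys. **169**, 597 (1995).

[17] K. N. Rozanov, IEEE Trans. Antennas Propag. **48**, 1230 (2000).

[18] M. P. Heller, A. Serantes, M. Spaliński, and B. Withers, Rigorous bounds on transport from causality, arXiv:2212.07434 (2022).

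[19] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).

[20] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988), Chap. III.

[21] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994).

[22] C. Trefzger and Y. Castin, Phys. Rev. A **85**, 053612 (2012).

[23] A. Rosch, Adv. Phys. **48**, 295 (1999).
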